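\documentclass[reqno,11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\Hone}{\boldsymbol{H}^1(\Omega)}
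\newcommand{\Hinc}{\mathbb{H}_{\mathrm{inc}}(\Omega)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}

\title{A short proof of the far field characterisation\\ of elastic impedance eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levitin, Monk and Selgas showed that the impedance eigenvalues of an elastic body immersed in a fluid can be recognised by a range test on the far field patterns of point sources. We give a short proof of their theorem which obtains both of its assertions from one equivalence: a source point passes the test exactly when an explicit layer potential of every eigenfunction vanishes there. The proof needs no Neumann-to-Dirichlet map, no pseudodifferential calculus and no auxiliary transmission problem. It also identifies the exceptional source points, which we compute for a disk.
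\end{abstract}

\tableofcontents

\section{Introduction}

Eigenvalues of an interior problem can serve as \emph{target signatures} for a scatterer only if they are visible in scattering data. Cakoni, Colton and Haddar \cite{CCH} showed how Dirichlet and transmission eigenvalues are revealed by comparing the data with the far field patterns of point sources inside the scatterer. Cakoni, Colton, Meng and Monk \cite{CCMM} recovered Steklov eigenvalues at one fixed frequency, after subtracting the data of an artificial obstacle with a variable impedance $\alpha$. Their method was developed further in \cite{ACH}, and adapted to Maxwell's equations in \cite{CLM} and to screens in \cite{CMZ}.

We are concerned with the version for fluid-solid interaction, due to Levitin, Monk and Selgas \cite{LMS}. Let $\cG$ and $\cG_\alpha$ send an incident wave to the far field pattern produced by an elastic solid occupying $\Omega$ and by the artificial obstacle, respectively. Let $\Phi^\infty_{\bz}$ be the far field pattern of a point source at $\bz$. According to \cite[Theorem 4.4]{LMS}, if $\alpha\in\mathbb{R}$ is not a \emph{rescaled impedance eigenvalue} of the solid, then $\Phi_{\bz}^\infty$ lies in the range of $\cG-\cG_\alpha$ for almost every $\bz\in\Omega$. If $\alpha\ne0$ is such an eigenvalue, then this cannot happen on any subset of $\Omega$ of positive measure.

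The proof in \cite{LMS} rests on the spectral theory of an elastic Neumann-to-Dirichlet map, which is derived there from its principal symbol. The two assertions are then treated separately. One transmission problem supplies the incident wave for the first. Another transmission problem, together with the integral representation of its solution, leads to a contradiction in the second. The closest argument using explicit potentials that we know of is the one for screens in \cite[\S3]{CMZ}. It also treats the two assertions separately, and it exploits the fact that the interior field solves the Helmholtz equation, which an elastic displacement does not.

The use of Rellich's lemma, the Fredholm alternative and analyticity in $\bz$ is common to these works, and we take it from them. Our simplification comes from one classical layer potential $K$, which does everything else. It gives the required incident wave by a formula. Its value at $\bz$ is, by definition, the integral in the Fredholm solvability condition. Its injectivity, which is all that the second assertion needs besides analyticity, follows from the same formula. Thus there is no need to distinguish between eigenvalues and other values of $\alpha$ until the last lines of the proof.

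The conclusion is also sharper: we determine exactly which points $\bz$ pass the test. For $\alpha\neq0$ the coefficients of the solid need only be bounded and measurable. For $\alpha=0$ we prove both assertions when the Lam\'e moduli are smooth near the boundary, as they are for a homogeneous solid. Some condition of this kind is unavoidable: at $\alpha=0$ the first assertion is false for general piecewise smooth moduli.

Section \ref{sec:int} deals with the interior problem, and Section \ref{sec:fwd} recalls the definitions of $\cG$ and $\cG_\alpha$. The theorem is proved in Section \ref{sec:main} and illustrated for a disk in Section \ref{sec:disk}. The counterexample for $\alpha=0$, which plays no part in the proof, is in the Supplementary materials.

Vector valued functions and spaces are set in boldface. Integrals over a boundary denote bilinear duality pairings where necessary.

\section{An interior impedance problem for elasticity}\label{sec:int}

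\subsection{The elastic form}
Let $\Omega\subset\mathbb{R}^m$, $m=2$ or $3$, be a bounded connected open set with smooth boundary $\Gamma$, outward unit normal $\bn$, and connected exterior $\Omega_e:=\mathbb{R}^m\setminus\overline\Omega$. The Lam\'e moduli $\lambda,\mu$ and the density $\rho_s$ are real functions in $L^\infty(\Omega)$, and $\mu$, $\lambda+\frac2m\mu$ and $\rho_s$ are bounded below by a positive constant. The frequency $\omega$, the fluid density $\rho_f$ and the wavenumber $k$ are positive constants, and
\[
\beta:=\rho_f\omega^2 .
\]
Write $\epsilon(\bu)$ for the symmetric gradient, $\sigma(\bu):=\lambda\Div\bu\, I+2\mu\,\epsilon(\bu)$ for the stress, and
\[
a(\bu,\bv):=\int_\Omega\big(\sigma(\bu):\epsilon(\bv)-\omega^2\rho_s\,\bu\cdot\bv\big)\,d\bx,
\qquad \bu,\bv\in\Hone .
\]
This bilinear form is symmetric. Korn's inequality \cite[Chapter 10]{McL} gives
\begin{equation}\label{eq:korn}
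a(\bu,\overline{\bu})\ge c\|\bu\|_{\Hone}^2-C\|\bu\|^2_{\boldsymbol{L}^2(\Omega)}\qquad\text{with } c>0 .
\end{equation}
The embedding of $\Hone$ in $\boldsymbol{L}^2(\Omega)$ and the trace map into $\boldsymbol{L}^2(\Gamma)$ are compact. Hence the Fredholm alternative applies to $a$ plus any real multiple of $\int_\Gamma(\bu\cdot\bn)(\bv\cdot\bn)\,dS$, both on $\Hone$ and on
\[
\bV:=\{\bv\in\Hone;\ \bv\cdot\bn=0\text{ on }\Gamma\}.
\]
By symmetry, a variational equation for such a form is solvable if and only if its right-hand side vanishes on all solutions of the homogeneous equation.

\subsection{Eigenvalues and solvability}
Given $b\in C^\infty(\Gamma)$ and $\alpha\in\mathbb{R}$, we seek a displacement $\bu\in\Hone$ and a boundary pressure $f\in H^{-1/2}(\Gamma)$ such that
\begin{subequations}\label{eq:int}
\begin{gather}
a(\bu,\bv)=-\int_\Gamma f\,\bv\cdot\bn\,dS\qquad\text{for all }\bv\in\Hone,\label{eq:solid}\\
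\beta\,\bu\cdot\bn+\alpha f=b\qquad\text{on }\Gamma.\label{eq:imp}
\end{gather}
\end{subequations}
Equation \eqref{eq:solid} is the weak form of $\nabla\cdot\sigma(\bu)+\rho_s\omega^2\bu=\bzero$ in $\Omega$ with $\sigma(\bu)\bn=-f\bn$ on $\Gamma$.

\begin{definition}
The number $\alpha$ is a \emph{rescaled impedance eigenvalue} if \eqref{eq:int} with $b=0$ has a solution $(\bw,\varphi)$ with $\bw\ne\bzero$. For any real $\alpha$, we denote by $E_\alpha$ the space of the pressures $\varphi$ of all solutions with $b=0$.
\end{definition}

This says that $\alpha/\beta$ is an eigenvalue of the map from normal traction to normal displacement, as in \cite[(4.4) and \S4.4]{LMS}. (The scaling factor is printed inverted in \cite[Definition 4.1]{LMS}; we follow the convention of the proof given there.)

As in \cite{LMS}, we assume throughout that $\omega$ is not a \emph{Jones frequency}: the only solution of \eqref{eq:solid} with $f=0$ and $\bu\cdot\bn=0$ is $\bu=\bzero$. Consequently,
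\begin{equation}\label{eq:eig}
\alpha\text{ is a rescaled impedance eigenvalue}\quad\iff\quad E_\alpha\ne\{0\}.
\end{equation}
The condition mentioned in the Introduction is
\begin{equation}\label{eq:hyp}
\alpha\ne0,\quad\text{or $\lambda$ and $\mu$ are smooth in a neighbourhood of $\Gamma$ in $\overline\Omega$}.
\end{equation}

\begin{lemma}\label{lem:fred}
Assume \eqref{eq:hyp}. Problem \eqref{eq:int} is solvable if and only if $\int_\Gamma b\varphi\,dS=0$ for all $\varphi\in E_\alpha$. Every solution has $f\in H^{1/2}(\Gamma)$; in particular, $E_\alpha\subset H^{1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$. Then \eqref{eq:imp} reads $f=(b-\beta\bu\cdot\bn)/\alpha\in H^{1/2}(\Gamma)$, and \eqref{eq:solid} becomes
\[
a(\bu,\bv)-\frac\beta\alpha\int_\Gamma(\bu\cdot\bn)(\bv\cdot\bn)\,dS=-\frac1\alpha\int_\Gamma b\,\bv\cdot\bn\,dS\qquad\text{for all }\bv\in\Hone .
\]
This is solvable if and only if $\int_\Gamma b\,\bw\cdot\bn\,dS=0$ for each homogeneous solution $(\bw,\varphi)$. Since $\bw\cdot\bn=-\alpha\varphi/\beta$, the claim follows.

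Let $\alpha=0$. The map $\bv\mapsto\bv\cdot\bn$ sends $\Hone$ onto $H^{1/2}(\Gamma)$ with kernel $\bV$. Thus \eqref{eq:solid} holds for some $f$ exactly when $a(\bu,\cdot)$ vanishes on $\bV$. Choose a smooth $\bu_0$ with $\beta\bu_0\cdot\bn=b$. The problem is then to find $\bu-\bu_0\in\bV$ with
\begin{equation}\label{eq:zero}
a(\bu-\bu_0,\bv)=-a(\bu_0,\bv)\qquad\text{for all }\bv\in\bV .
\end{equation}
For a homogeneous solution $(\bw,\varphi)$ we have $-a(\bu_0,\bw)=\beta^{-1}\int_\Gamma b\varphi\,dS$ by \eqref{eq:solid}, which gives the solvability condition.

The regularity of $f$ for $\alpha=0$ follows by the usual difference quotient argument \cite[Chapter 4]{McL}. Flatten $\Gamma$ locally, and express vector fields in a smooth orthonormal frame whose last member equals $\bn$ on $\Gamma$. Membership of $\bV$ then means that the last component has zero trace, which is preserved by cut-offs and tangential translations. By \eqref{eq:korn} and \eqref{eq:zero}, the tangential derivatives of $\bu$ are in $\boldsymbol{H}^1$ near $\Gamma$. The differential equation gives the remaining second derivative, since $\mu$ and $\lambda+2\mu$ are positive. So $\bu\in\boldsymbol{H}^2$ near $\Gamma$, and $f=-\bn\cdot\sigma(\bu)\bn\in H^{1/2}(\Gamma)$.
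\end{proof}

\section{The two forward scattering problems}\label{sec:fwd}

A \emph{radiating field} is a solution of $\Delta s+k^2s=0$ in $\Omega_e$ which is of class $H^1$ up to $\Gamma$ and satisfies the Sommerfeld condition. By Rellich's lemma \cite[Chapters 2 and 3]{CK}, it is determined by its far field pattern $s^\infty$. Incident waves are taken from
\[
\Hinc:=\{p^i\in H^1(\Omega);\ \Delta p^i+k^2p^i=0\text{ in }\Omega\}.
\]
Traces and normal derivatives on $\Gamma$ are taken from inside for incident waves, and from outside for radiating fields.

Given $p^i\in\Hinc$, the fluid-solid problem asks for a radiating field $p^s$ and $\bu\in\Hone$ such that
\begin{equation}\label{eq:fs}
\text{\eqref{eq:solid} holds with } f=(p^i+p^s)|_\Gamma,\qquad \dn(p^i+p^s)=\beta\,\bu\cdot\bn\quad\text{on }\Gamma .
\end{equation}
The auxiliary problem asks for a radiating field $h^s$ such that
\begin{equation}\label{eq:aux}
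(\dn+\alpha)(p^i+h^s)=0\quad\text{on }\Gamma .
\end{equation}
Each problem has exactly one solution, see \cite{LM,HKR} and \cite{CCMM}, respectively. This defines the operators in the theorem:
\[
\cG p^i:=(p^s)^\infty,\qquad \cG_\alpha p^i:=(h^s)^\infty .
\]

\section{Impedance eigenvalues and the range of $\cG-\cG_\alpha$}\label{sec:main}

\subsection{An impedance potential}
Let $\Phi_{\bz}$ be the outgoing fundamental solution with pole at $\bz$. That is, $\Phi_{\bz}(\bx)$ equals $\frac{\mathrm{i}}{4}H^{(1)}_0(k|\bx-\bz|)$ if $m=2$, and $\mathrm{e}^{\mathrm{i}k|\bx-\bz|}/(4\pi|\bx-\bz|)$ if $m=3$. For $\bz\notin\Gamma$ and $\varphi\in H^{1/2}(\Gamma)$, put
\begin{equation}\label{eq:K}
b_{\bz}:=(\dn+\alpha)\Phi_{\bz}\big|_\Gamma\in C^\infty(\Gamma),\qquad (K\varphi)(\bz):=\int_\Gamma b_{\bz}\,\varphi\,dS .
\end{equation}
Thus $K\varphi$ is the double layer potential of $\varphi$ plus the single layer potential of $\alpha\varphi$. By the mapping properties and jump relations of these potentials \cite[Theorem 6.11]{McL}, $K\varphi|_\Omega\in\Hinc$, the field $K\varphi|_{\Omega_e}$ is radiating, and
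\begin{equation}\label{eq:jump}
[K\varphi]=\varphi,\qquad[\dn K\varphi]=-\alpha\varphi,
\end{equation}
where $[\,\cdot\,]$ is the exterior minus the interior boundary value.

\begin{lemma}\label{lem:K}
Let $\varphi\in H^{1/2}(\Gamma)$ and $p^i:=-K\varphi|_\Omega$. Then the solution of \eqref{eq:aux} satisfies $p^i+h^s=\varphi$ on $\Gamma$. In particular, $K\varphi$ vanishes identically in $\Omega$ only if $\varphi=0$.
\end{lemma}

\begin{proof}
With $h^s:=K\varphi|_{\Omega_e}$, relations \eqref{eq:jump} read $p^i+h^s=\varphi$ and $\dn(p^i+h^s)=-\alpha\varphi$, so $h^s$ is the solution of \eqref{eq:aux}. If $p^i=0$, then $h^s=0$ by uniqueness, and hence $\varphi=0$.
\end{proof}

\subsection{The range test}
The next statement does not require \eqref{eq:hyp}.

\begin{lemma}\label{lem:range}
Let $\bz\in\Omega$. Then $\Phi_{\bz}^\infty\in\Ran(\cG-\cG_\alpha)$ if and only if \eqref{eq:int} with $b=b_{\bz}$ has a solution with $f\in H^{1/2}(\Gamma)$.
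\end{lemma}

\begin{proof}
If $(\cG-\cG_\alpha)p^i=\Phi_{\bz}^\infty$, then $p^s=h^s+\Phi_{\bz}$ by Rellich's lemma. The pair $(\bu,f)$ in \eqref{eq:fs} has $f\in H^{1/2}(\Gamma)$ and satisfies
\[
\beta\,\bu\cdot\bn+\alpha f=(\dn+\alpha)(p^i+h^s+\Phi_{\bz})=b_{\bz}.
\]
Conversely, given such a solution $(\bu,f)$, take $p^i$ and $h^s$ from Lemma \ref{lem:K} with $\varphi=f-\Phi_{\bz}|_\Gamma$. The radiating field $p^s:=h^s+\Phi_{\bz}$ satisfies, on $\Gamma$,
\[
p^i+p^s=f,\qquad \dn(p^i+p^s)=b_{\bz}-\alpha f=\beta\,\bu\cdot\bn .
\]
So $(p^s,\bu)$ solves \eqref{eq:fs}, and $(\cG-\cG_\alpha)p^i=\Phi_{\bz}^\infty$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in\mathbb{R}$, and assume \eqref{eq:hyp}. For every $\bz\in\Omega$,
\begin{equation}\label{eq:main}
\Phi_{\bz}^\infty\in\Ran(\cG-\cG_\alpha)\quad\iff\quad (K\varphi)(\bz)=0\ \text{ for all }\varphi\in E_\alpha .
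\end{equation}
In particular:
\begin{enumerate}
\item[{\normalfont(a)}] If $\alpha$ is not a rescaled impedance eigenvalue, then $\Phi_{\bz}^\infty\in\Ran(\cG-\cG_\alpha)$ for every $\bz\in\Omega$.
\item[{\normalfont(b)}] If $\alpha$ is a rescaled impedance eigenvalue, then the points $\bz\in\Omega$ with $\Phi_{\bz}^\infty\in\Ran(\cG-\cG_\alpha)$ form a set of measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:range} and \ref{lem:fred}, $\Phi_{\bz}^\infty$ is in the range if and only if $\int_\Gamma b_{\bz}\varphi\,dS=0$ for all $\varphi\in E_\alpha$. By the definition of $K$, this is \eqref{eq:main}. Now use \eqref{eq:eig}. In case (a), $E_\alpha=\{0\}$ and the condition always holds. In case (b), take $0\neq\varphi\in E_\alpha$. The function $K\varphi$ solves the Helmholtz equation in $\Omega$, so it is real analytic there, and it is not identically zero by Lemma \ref{lem:K}. As $\Omega$ is connected, its zero set in $\Omega$ has measure zero.
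\end{proof}

\begin{remark}
Parts (a) and (b) give the two assertions of \cite[Theorem 4.4]{LMS}. Since no Neumann-to-Dirichlet or Dirichlet-to-Neumann map was formed, the frequencies at which these maps have poles need no separate discussion.
\end{remark}

\section{The exceptional points for a disk}\label{sec:disk}

Let $\Omega$ be the unit disk, with polar coordinates $(r,\theta)$, and let $\lambda,\mu,\rho_s$ be constant. The space $E_\alpha$ is finite dimensional and invariant under rotations. It is therefore spanned by the functions $\varphi_q:=\mathrm{e}^{\mathrm{i}q\theta}$ with $q$ in a finite set $Q_\alpha\subset\mathbb{Z}$; the eigenvalues and their angular momenta $q$ are computed in \cite[\S SM1]{LMS}. The addition theorem for $H^{(1)}_0$ gives
\[
(K\varphi_q)(r,\theta)=\frac{\mathrm{i}\pi}{2}\Big(k{H^{(1)}_q}'(k)+\alpha H^{(1)}_q(k)\Big)J_q(kr)\,\mathrm{e}^{\mathrm{i}q\theta},\qquad r<1,
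\]
and the bracket is non-zero by Lemma \ref{lem:K}. Hence
\[
\Phi_{\bz}^\infty\in\Ran(\cG-\cG_\alpha)\quad\iff\quad J_q(k|\bz|)=0\ \text{ for all }q\in Q_\alpha .
\]
For instance, a source at the centre misses every eigenvalue with $0\notin Q_\alpha$. The null set in Theorem \ref{thm:main}(b) can therefore be non-empty.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{SM\arabic{section}}
\centerline{\bf\Large Supplementary materials}

\section{A counterexample at $\alpha=0$ with a discontinuous modulus}

Piecewise smooth moduli are allowed in \cite[\S4]{LMS}. The boundary pressure constructed there is only shown to lie in $H^{-1/2}(\Gamma)$, whereas Lemma \ref{lem:range} requires $H^{1/2}(\Gamma)$. This is harmless under \eqref{eq:hyp}. We show that \eqref{eq:hyp} cannot be dropped, even if one asks only for almost every $\bz$.

Let $B_r\subset\mathbb{R}^2$ be the disk of radius $r$ about the origin, and let $B_r^\pm:=B_r\cap\{\pm x_1>0\}$. Take a smooth bounded convex domain $\Omega$ with $\Omega\cap B_1=B_1\cap\{x_2<0\}$. For $0<\delta\le1$ put
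\[
\mu=\rho_s=1,\qquad\omega=\delta,\qquad \lambda=\begin{cases}\delta,&x_1>0,\\0,&x_1<0.\end{cases}
\]

We use the following case of the interior estimate of Li and Nirenberg \cite[Theorem 1.1]{LN}. Suppose that $\bv\in\boldsymbol{H}^1(B_1)$ solves
\begin{equation}\label{eq:loc}
\nabla\cdot\sigma(\bv)=\nabla\cdot\tau+\bF\qquad\text{in }B_1,
\end{equation}
where $\tau$ is of class $C^{1/2}$ on each of $B_1^\pm$ and $\bF\in\boldsymbol{L}^4(B_1)$. Then $\bv$ is of class $C^1$ on the closure of each of $B_{1/2}^\pm$, and, with $C$ independent of $\delta$,
\begin{equation}\label{eq:LN}
\sum_\pm\|\bv\|_{C^1(B^\pm_{1/2})}\le C\Big(\|\bv\|_{\boldsymbol{L}^2(B_1)}+\sum_\pm\|\tau\|_{C^{1/2}(B_1^\pm)}+\|\bF\|_{\boldsymbol{L}^4(B_1)}\Big).
\end{equation}
(The term $\bF$ is absorbed into $\tau$: it is the divergence of the gradient of its Newtonian potential, and this gradient lies in $W^{1,4}\subset C^{1/2}$.)

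\begin{lemma}
For sufficiently small $\delta$, $\omega$ is not a Jones frequency and $0$ is not a rescaled impedance eigenvalue, but $\Phi_{\bz}^\infty\notin\Ran(\cG-\cG_0)$ for almost every $\bz\in\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: unique solvability.} A rigid motion tangent to the flat part of $\Gamma$ is a horizontal translation, so $\bV$ contains no non-zero rigid motion. By Korn's inequality and compactness, $a$ is coercive on $\bV$, uniformly for small $\delta$. This proves the first two claims. By \eqref{eq:zero} and the Lax--Milgram lemma, for each $g\in C^\infty(\Gamma)$ problem \eqref{eq:int} with $\alpha=0$ and $b=\beta g$ has a unique solution $(\bu_g,f_g)$, and $\|\bu_g\|_{\Hone}\le C\|g\|_{C^3(\Gamma)}$.

\emph{Step 2: the jump of $f_g$.} On the flat part of $\Gamma$ regard $g$ as a function of $x_1$. In $\Omega\cap B_1$ set
\[
\bu_*:=(-x_2g',\,g),\qquad \bv:=\bu_g-\bu_*,\qquad \tau:=-\sigma(\bu_*)=x_2g''\operatorname{diag}(\lambda+2,\lambda),\qquad\bF:=-\delta^2\bu_g .
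\]
Then $v_2=0$ on $x_2=0$, and for $\bpsi\in\bV$ supported in $B_1$,
\begin{equation}\label{eq:half}
\int_{\Omega\cap B_1}\big((\sigma(\bv)-\tau):\epsilon(\bpsi)+\bF\cdot\bpsi\big)\,d\bx=0 .
\end{equation}
Extend $v_1$, $F_1$ and $\tau$ evenly in $x_2$, and $v_2$ and $F_2$ oddly. Any test field on $B_1$ is the sum of a field with the parity of $\bv$, to which \eqref{eq:half} applies, and a field of the opposite parity, for which the integrand is odd. Hence \eqref{eq:loc} holds.

By \eqref{eq:LN} and the embedding $H^1\subset L^4$, the field $\bu_g$ is of class $C^1$ on the closure of each quarter disk $\Omega\cap B^\pm_{1/2}$. Moreover, the linear functional
\[
\ell(g):=\lim_{\bx\to\bzero,\ x_1>0}\Div\bu_g(\bx)\qquad\text{satisfies}\qquad|\ell(g)|\le C\|g\|_{C^3(\Gamma)} .
\]
Being in $\Hone$, the field $\bu_g$ has no jump across $x_1=0$, and so neither has $\partial_2\bu_g$. On either side of the origin, $f_g=-\lambda\Div\bu_g-2\partial_2(\bu_g)_2$. The one-sided limits of $f_g$ at the origin thus differ by $\delta\,\ell(g)$. A function with distinct one-sided limits has infinite $H^{1/2}$ seminorm, so
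\begin{equation}\label{eq:bad}
\ell(g)\ne0\quad\Longrightarrow\quad f_g\notin H^{1/2}(\Gamma).
\end{equation}

\emph{Step 3: $\ell$ is not zero.} Take $g_0:=\bx\cdot\bn$ and $\bv:=\bu_{g_0}-\bx\in\bV$. We have $\sigma(\bx)=(2\lambda+2)I$, and $\int_\Omega\Div\bpsi\,d\bx=0$ for $\bpsi\in\bV$. Therefore
\[
a(\bv,\bpsi)=\int_\Omega\big(\delta^2\bx\cdot\bpsi-2\lambda\Div\bpsi\big)\,d\bx\qquad\text{for all }\bpsi\in\bV .
\]
It follows that $\|\bv\|_{\Hone}=O(\delta)$, and that \eqref{eq:half} holds with $\tau=-2\lambda I$ and $\bF=-\delta^2\bu_{g_0}$. Reflecting as before and using \eqref{eq:LN}, we get $\ell(g_0)=2+O(\delta)$, which is non-zero for small $\delta$.

\emph{Step 4: point sources.} Fix such a $\delta$. The map $\bz\mapsto\dn\Phi_{\bz}$ is smooth from $\Omega$ to $C^3(\Gamma)$, so $D(\bz):=\ell(\dn\Phi_{\bz})$ solves the Helmholtz equation in $\Omega$. We claim that $D\not\equiv0$.

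Let $s$ be the radiating field with $\dn s=g_0$. It is smooth up to $\Gamma$; extend it smoothly to $\mathbb{R}^2$. Then $\eta:=-(\Delta+k^2)s$ is smooth and supported in $\overline\Omega$, and $s=\int\Phi_{\bz}\,\eta(\bz)\,d\bz$. Dilations about an interior point of the convex set $\Omega$ give $\eta_j\in C_c^\infty(\Omega)$ converging uniformly to $\eta$ with all derivatives. The fields $\int\Phi_{\bz}\,\eta_j(\bz)\,d\bz$ then converge to $s$ locally uniformly with all derivatives. Hence
\[
\lim_{j\to\infty}\int_\Omega D(\bz)\eta_j(\bz)\,d\bz=\ell(g_0)\ne0,
\]
which proves the claim.

By analyticity, $D(\bz)\ne0$ for almost every $\bz\in\Omega$. For such $\bz$, \eqref{eq:bad} shows that the only solution of \eqref{eq:int} with $\alpha=0$ and $b=b_{\bz}$ has $f\notin H^{1/2}(\Gamma)$. Lemma \ref{lem:range} completes the proof.
\end{proof}

\end{document}
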